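\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cant}{{}^{\omega}2}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qd}[1]{\hspace*{\fill}{\bf Q.E.D.#1}\par\medskip}

\begin{document}

\title{\large\sc A short proof that $P^f\neq NP^f$ for almost all $f$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hamkins and Welch proved that $P^f\neq NP^f$ for infinite time Turing machines whenever $f(x)\geq\Sigma^x$ for all $x$. We give an elementary proof that uses neither models of set theory nor admissibility. The witness that a computation halts is a list of snapshots, each tagged with a natural number.
\end{abstract}

\section{Introduction}

Schindler \cite{S} separated $P$ from $NP$ for the infinite time Turing machines of \cite{HL}, and asked what happens when the time allowed depends on the input. We follow the conventions of Hamkins and Welch \cite{HW}. A program \emph{accepts} an input if it halts on it with output $1$.

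\begin{definition}
Let $f:\cant\to\omega_1$ and $A\subseteq\cant$.
\begin{description}
\item[(A)] $A\in P^f$ if some program halts on every $x$ within $f(x)$ steps and accepts exactly the members of $A$.
\item[(B)] $A\in NP^f$ if some program halts on every $x\oplus y$ within $f(x)$ steps, and $A$ is the set of $x$ such that it accepts $x\oplus y$ for some $y$.
\end{description}
\end{definition}

The bound in (B) does not depend on $y$. A verifier must therefore stop in time on false witnesses as well as true ones, and this is where the difficulty lies.

\begin{definition}
A real is \emph{accidentally writable} from $x$ if it appears on a tape during some computation with input $x$. It is \emph{eventually writable} from $x$ if it remains on the output tape of such a computation from some time on. An ordinal has one of these properties if some real coding it does. The suprema of the accidentally and of the eventually writable ordinals are $\Sigma^x$ and $\zeta^x$ respectively.
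\end{definition}

Our subject is the main theorem of \cite{HW}, which answers Schindler's question for all sufficiently large $f$. (That paper also treats certain smaller, clockable bounds, which we do not consider.)

\begin{theorem}[Hamkins--Welch]\label{main}
If $f(x)\geq\Sigma^x$ for every $x$, then $P^f\subsetneq NP^f$.
\end{theorem}

The witness in \cite{HW} is an $\omega$-model of $KP+V=L[x]+{}$``$\Sigma^x$ exists'', and the verifier tests an initial segment of it for wellfoundedness. The time bound depends on the characterisation of $\Sigma^x$ by $\Sigma_2$-elementary substructures of the $L[x]$-hierarchy \cite{W2}, on the inadmissibility of $L_{\Sigma^x}[x]$ \cite{W1}, on the Truncation Lemma, and on a device for halting exactly at step $\Sigma^x$. Deolalikar, Hamkins and Schindler \cite[Theorem 23]{DHS} use the same model-checking method to verify both the lightface halting problem and its complement.

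We need none of these ingredients. Recall that a set is \emph{semidecidable} if it is the domain of the function $\varphi_p$ computed by some program $p$. Theorem \ref{main} will follow at once from the next result, in which the time bound is strict.

\begin{theorem}\label{verify}
For every program $p$ there is a program $V$ such that, for all $x$:
\begin{description}
\item[(i)] $\varphi_p(x)$ halts if and only if $V$ accepts $x\oplus y$ for some $y$;
\item[(ii)] for every $y$, $V$ halts on $x\oplus y$ in fewer than $\Sigma^x$ steps.
\end{description}
\end{theorem}

The idea is to give each snapshot a \emph{score}, which measures the machine's progress towards repeating it. In a halting computation every limit snapshot has a finite score, and the witness lists these snapshots with their scores. In any other computation the snapshot at time $\zeta^x$ has infinite score. A witness must then either omit that snapshot or understate its score, and both errors come to light before time $\Sigma^x$.

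Several parts of this have precedents. Running a computation beside a nondeterministic means of stopping it is suggested in \cite{HW}. Carl \cite[\S4]{C} uses a list of the possible snapshots to detect loops in space-bounded computations, by waiting for a completed repetition. Here the repetition may be completed only at time $\Sigma^x$, too late to be checked, and the numerical tags are what removes the wait. The criterion for looping and the cofinality argument behind the score come from \cite[Theorem 1.1]{HL}; a similar cell-by-cell passage through a loop occurs in \cite{L}. Finally, the score is a concrete counterpart of Welch's use of the snapshot at $\zeta^x$ to witness the inadmissibility of $\Sigma^x$ \cite{W1}.

\section{Preliminaries}

Number the cells of the three tapes together as $C_0,C_1,\ldots$ By the \emph{snapshot} at a given time we mean the set of $i$ such that $C_i$ holds $1$. At a limit time a cell holds $1$ just when it has held $1$ at unboundedly many earlier times; the head is then leftmost and the machine is in its limit state. Halting computations have countable length, and the set of codes for ordinals is decidable \cite[Theorems 1.1 and 2.2]{HL}.

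Fix an input $x$, and write $\zeta,\Sigma$ for $\zeta^x,\Sigma^x$. We use three standard programming devices (see \cite{HL}).

\begin{description}
\item[(a)] Given a code for $\alpha$, a machine can simulate the first $\alpha$ steps of a computation and record the snapshots along the code.
\item[(b)] A machine can \emph{enumerate} the accidentally writable ordinals, in no particular order. It simulates all programs on $x$, pausing after each step to hand every tape that codes an ordinal to a subroutine.
\item[(c)] If a program $e$ halts when given $x$ and an eventually writable real $z$, then its output is eventually writable. Indeed, run the program that eventually writes $z$, and alongside it run $e$ on $x$ and the current candidate for $z$. Start $e$ afresh whenever the candidate changes, and at limits of such changes.
\end{description}

The next lemma is known, part (iii) being Welch's description of the final loop \cite{W1}. We prove it in order to keep the argument self-contained.

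\begin{lemma}\label{loop}\mbox{}
\begin{description}
\item[(i)] If $\alpha<\Sigma$ then $\omega^2\cdot(\alpha+1)<\Sigma$.
\item[(ii)] $\zeta$ and $\Sigma$ are limit ordinals, and $\zeta<\Sigma$.
\item[(iii)] Suppose $\varphi_p(x)$ does not halt before $\Sigma$. Then each cell either holds $0$ throughout $[\zeta,\Sigma)$, or holds $1$ both at $\zeta$ and at unboundedly many times below $\Sigma$.
\end{description}
\end{lemma}

\pf (i) For each $\alpha$ enumerated by (b), write out a code for $\omega^2\cdot(\alpha+1)+1$. This proves (i), and shows that $\Sigma$ is a limit ordinal lying strictly above all accidentally writable ordinals.

(ii) By (c) the eventually writable ordinals are closed under successor, so $\zeta$ is a limit ordinal lying strictly above them all. Now simulate all programs on $x$, and after each step write out the sum of the ordinals currently coded on their output tapes. Once every output that ever stabilises has done so, this accidentally writable sum is at least $\zeta$. Hence $\zeta<\Sigma$.

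(iii) Let $T$ be the set of times below $\Sigma$ at which the given cell holds $1$.

Suppose $T$ is unbounded in $\Sigma$. From a code for any $\beta<\Sigma$ we can compute a code for a member of $T$ above $\beta$: enumerate ordinals $\alpha$ until the first $\alpha$ steps of $\varphi_p(x)$ reveal one. If $\beta$ is eventually writable then by (c) so is this member. Thus $T$ is unbounded in $\zeta$, and the limit rule gives $\zeta\in T$.

Suppose $T$ is bounded in $\Sigma$. For each enumerated $\alpha$ compute a code for $\sup(T\cap\alpha)$, and copy it to the output tape unless that tape already codes an ordinal at least as large. After some $\alpha>\sup T$ has been treated, the output codes an ordinal $\geq\sup T$ and never changes again. Hence $\sup T<\zeta$. \qd{}

\section{Separating the classes}

Fix a program $p$, and a recursive sequence $i_0,i_1,\ldots$ in which every natural number occurs infinitely often. For $t\subseteq\omega$, the \emph{run from $t$} is the computation by $p$ that starts in the limit state, with the head leftmost and with snapshot $t$. If $\varphi_p(x)$ has snapshot $t$ at a limit time $\alpha$, then time $\xi$ of the run from $t$ reproduces time $\alpha+\xi$ of $\varphi_p(x)$.

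\begin{definition}
Follow the run from $t$, abandoning it as soon as it halts or has a snapshot not contained in $t$. At each time before this happens, if exactly $k<\omega$ points have been earned at earlier times and $C_{i_k}$ has the same value as in $t$, one more point is earned. The \emph{score} of $t$ is the total number of points earned, a natural number or $\omega$.
\end{definition}

\begin{lemma}\label{score}\mbox{}
\begin{description}
\item[(i)] If $\varphi_p(x)$ halts, each of its snapshots at limit times has finite score.
\item[(ii)] If $\varphi_p(x)$ does not halt before $\Sigma^x$, and $t$ is its snapshot at $\zeta^x$, then the run from $t$ earns infinitely many points, each at a time below $\Sigma^x$.
\end{description}
\end{lemma}

\pf (i) Suppose the run from such a snapshot $t$ earns points at times $\xi_0<\xi_1<\cdots$, with supremum $\delta$. Below $\delta$ the run does not halt, each cell outside $t$ always holds $0$, and each cell in $t$ holds $1$ unboundedly often. So at time $\delta$ the run is back in its starting configuration. By induction the same is true at every time $\delta\cdot\eta$. For a successor step, the first $\delta$ steps simply repeat. At a limit, the cells that have held $1$ unboundedly often are again exactly those in $t$. Hence $\varphi_p(x)$ never halts, a contradiction.

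(ii) View the run from $t$ as the part of $\varphi_p(x)$ from $\zeta^x$ onwards. By Lemma \ref{loop}(iii) it is not abandoned during $[\zeta^x,\Sigma^x)$, and each cell has the same value as in $t$ at unboundedly many times in that interval. By induction, then, each successive point is earned at some time $\zeta^x+\xi<\Sigma^x$. This is time $\xi<\Sigma^x$ of the run from $t$. \qd{}

\noindent{\bf Proof of Theorem \ref{verify}.} Read $y$ as a countable list of pairs $(t,k)$, with $t\subseteq\omega$ and $k<\omega$: a column of $y$ of the form $0^k1^\frown t$ stands for $(t,k)$, and columns of zeros are ignored. On input $x\oplus y$, the program $V$ simulates in parallel $\varphi_p(x)$ and the runs from all the listed $t$, counting their points. It \emph{accepts} when $\varphi_p(x)$ halts, unless it has already stopped. It \emph{rejects} as soon as either
\begin{description}
\item[(R1)] $\varphi_p(x)$ has, at a limit time, a snapshot that is not listed; or
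\item[(R2)] for some listed pair $(t,k)$, the run from $t$ has earned more than $k$ points.
\end{description}

If $V$ accepts, then $\varphi_p(x)$ halts. Conversely, suppose $\varphi_p(x)$ halts. It has countably many snapshots at limit times, and their scores are finite by Lemma \ref{score}(i). Let $y$ list each of them with its score. Then neither (R1) nor (R2) ever occurs, so $V$ accepts. This proves (i).

For (ii), arrange the simulation in rounds. Round $\alpha$ inspects time $\alpha$ of all the simulated computations, updates the points and the record of abandoned runs, tests whether to stop, and advances the computations one step. This is a fixed arithmetic operation on the stored data. Since a Turing jump can be computed in $\omega$ steps, a round takes fewer than $\omega^2$ steps. Limit rounds are handled as usual. Each simulated cell has a cell of its own, and points and abandonments are recorded by marks that are never erased, so the limit rule supplies the correct values. A flag flashed once per round tells $V$ when to reset the simulated heads and states and to clear its workspace. Round $\alpha$ is therefore over by time $\omega^2\cdot(\alpha+1)$. By Lemma \ref{loop}(i), it suffices to show that $V$ stops in a round below $\Sigma^x$.

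This is clear if $\varphi_p(x)$ halts before $\Sigma^x$. Otherwise let $t$ be its snapshot at the limit time $\zeta^x<\Sigma^x$. If $t$ is not listed, (R1) stops $V$ by round $\zeta^x$. If some pair $(t,k)$ is listed, (R2) stops $V$ by the round in which the run from $t$ earns its $(k+1)$st point. That round is below $\Sigma^x$ by Lemma \ref{score}(ii). \qd{(Theorem \ref{verify})}

\noindent{\bf Proof of Theorem \ref{main}.} By Theorem \ref{verify}, every semidecidable set is in $NP^f$. Every set in $P^f$ is decidable, hence semidecidable, so $P^f\subseteq NP^f$. The halting problem is semidecidable but, by the usual diagonal argument \cite[\S4]{HL}, not decidable. It therefore lies in $NP^f\setminus P^f$. \qd{(Theorem \ref{main})}

We close with two remarks. Since $V$ halts strictly before $\Sigma^x$, Theorem \ref{main} also holds under the convention of \cite{S,DHS}, which allows only fewer than $f(x)$ steps. The lightface separation of \cite[\S3]{HW} follows as well. There one assumes only that $f(x)\geq\Sigma^0$ when $x$ codes a natural number, and that $f(x)\geq\omega$ otherwise. As in that paper, use the first $\omega$ steps to reject any $x$ that does not code a natural number. For the remaining inputs $\Sigma^x=\Sigma^0$, so running $V$ puts the undecidable set $\{p\mid\varphi_p(0)\mbox{ halts}\}$ into $NP^f$.

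\begin{thebibliography}{9}

\bibitem{C} M. Carl, \emph{Space and time complexity for infinite time Turing machines}, arXiv:1905.06832.

\bibitem{DHS} V. Deolalikar, J. D. Hamkins and R. Schindler, \emph{$P\neq NP\cap\mbox{co-}NP$ for infinite time Turing machines}, J. Logic Comput. \textbf{15} (2005), 577--592; arXiv:math/0307388 (whose numbering we use).

\bibitem{HL} J. D. Hamkins and A. Lewis, \emph{Infinite time Turing machines}, J. Symbolic Logic \textbf{65} (2000), 567--604.

\bibitem{HW} J. D. Hamkins and P. D. Welch, \emph{$P^f\neq NP^f$ for almost all $f$}, Math. Log. Q. \textbf{49} (2003), 536--540; arXiv:math/0212046.

\bibitem{L} R. Lubarsky, \emph{Well-founded iterations of infinite time Turing machines}, arXiv:1510.00691.

\bibitem{S} R. Schindler, \emph{$P\neq NP$ for infinite time Turing machines}, Monatsh. Math. \textbf{139} (2003), 335--340.

\bibitem{W1} P. D. Welch, \emph{The length of infinite time Turing machine computations}, Bull. London Math. Soc. \textbf{32} (2000), 129--136.

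\bibitem{W2} P. D. Welch, \emph{Eventually infinite time Turing machine degrees: infinite time decidable reals}, J. Symbolic Logic \textbf{65} (2000), 1193--1203.

\end{thebibliography}

\end{document}
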